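\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmL}{\mathrm L}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfD}{\mathsf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\sR}{\mathscr R}
\newcommand{\wx}{\lfloor x\rceil}
\newcommand{\wv}{\lfloor v\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\textbf{Step #1.} #2}}
\newcommand{\range}[1]{\par\smallskip\noindent\textbf{$\bullet$ #1.}}

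\title{Optimal weighted $\rmL^2$ bounds and decay rates\\ for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider kinetic Fokker-Planck equations whose potential and kinetic energies grow like $|x|^\alpha$ and $|v|^\beta$. For all $\alpha>0$, $\beta>0$ and in every dimension, we determine exactly which $\rmL^2$ moments in positions and velocities are propagated uniformly in time. We also show that the weight $e^{\theta E}$, where $E$ is the energy, is propagated if and only if $|\theta|<1$. For each propagated moment we find the exact rate of convergence to equilibrium, with matching upper and lower bounds. In dimension one and for small $\beta$, this rate is faster than the one given by the weighted Poincar\'e inequalities.
\end{abstract}

\section{Introduction and main results}\label{Sec:intro}

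Hypocoercivity methods~\cite{Villani,DMS,AAMN} give exponential convergence to equilibrium for kinetic Fokker-Planck equations when the Gibbs state satisfies a Poincar\'e inequality in both variables. If the Gibbs state has sub-exponential tails, the dissipation controls only a weaker norm, and the loss has to be compensated. This can be done in two ways:
\begin{enumerate}
\item[(1)] by the maximum principle, if the initial datum is dominated by the equilibrium~\cite{GW,BDZ1,BSWW};
\item[(2)] by a weighted $\rmL^2$ bound which is uniform in time~\cite{BDLS,Cao,BDZ}.
\end{enumerate}
The second way allows for much larger classes of data, but the bound is hard to prove in presence of a potential. It is an assumption in~\cite{Dietert} and is listed as open in~\cite[Remark~3]{BSWW}. Bouin, Dolbeault and Ziviani~\cite{BDZ} recently proved it for several families of weights. The purpose of this paper is to replace their sufficient conditions by \emph{necessary and sufficient} ones, and to find the \emph{optimal rates} that follow.

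\medskip Let $d\ge1$, $\alpha>0$, $\beta>0$, $\lfloor\cdot\rceil:=\sqrt{1+|\cdot|^2}$ and, for $(x,v)\in\R^d\times\R^d$,
\[
\phi(x)=\frac{\wx^\alpha}\alpha\,,\quad\psi(v)=\frac{\wv^\beta}\beta\,,\quad E=\phi+\psi\,,\quad\sfT=\nabla\psi\cdot\nabla_x-\nabla\phi\cdot\nabla_v\,.
\]
The \emph{kinetic Fokker-Planck equation} $\partial_tf+\sfT f=\nabla_v\cdot(\nabla_vf+f\,\nabla\psi)$ has the stationary state $f_\star=e^{-E}/\iint e^{-E}\dd x\dd v$. The function $h=f/f_\star$ solves
\begin{equation}\label{kFP}
\partial_th+\sfT h=\sfL h\,,\qquad\sfL:=\Delta_v-\nabla\psi\cdot\nabla_v\,,
\end{equation}
and we write $h(t)=S(t)\,h_0$. Let $\mathrm d\mu=f_\star\dd x\dd v$, denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $\rmL^2(\mathrm d\mu)$, and set
\[
\|h\|_w^2:=\int h^2\,w\dd\mu=\iint f^2\,w\,f_\star^{-1}\dd x\dd v\,.
\]
We say that a positive weight $w$ is \emph{admissible} if there is a constant $\mathscr C$ such that
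\begin{equation}\label{Adm}
\sup_{t\ge0}\|S(t)\,h_0\|_w^2\le\mathscr C\,\|h_0\|_w^2\quad\forall\,h_0\in\rmL^2(\mathrm d\mu)\,.
\end{equation}
As usual, $\mathsf a\lesssim\mathsf b$ stands for $\mathsf a\le C\,\mathsf b$, and $\mathsf a\asymp\mathsf b$ for $\mathsf a\lesssim\mathsf b\lesssim\mathsf a$. The following cases are known.

\begin{proposition}[{\cite[Theorem~1.2, Proposition~2.5, Lemma~3.3]{BDZ}}]\label{Prop:known}
Let $k>0$. The following weights are admissible:
\begin{enumerate}
\item[\rm(i)] $E^k$, provided that $\alpha>2/3$ or $\beta\le1$,
\item[\rm(ii)] $\big(\wx^{\max\{\gamma\alpha,2\}}+\wv^{\gamma\beta}\big)^k$ with $\gamma=\max\{1,2/\beta\}$, if $\beta>1$,
\item[\rm(iii)] $e^{\eps E}$ for some small $\eps>0$, if $\alpha\ge1$.
\end{enumerate}
\end{proposition}

Our first result deals with functions of the energy. It has no restriction on $(\alpha,\beta)$ and reaches the optimal growth.

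\begin{theorem}\label{Thm:energy}
Let $d\ge1$, $\alpha>0$ and $\beta>0$. The weight $e^{\theta E}$ is admissible if and only if $|\theta|<1$. More generally, $\Phi(E)$ is admissible for any continuous $\Phi>0$ such that $\Phi(s)\lesssim e^{\theta|s-s'|}\,\Phi(s')$ for some $\theta<1$ and all $s,s'\ge\min E$. In particular, $E^k$ is admissible for every $k\in\R$.
\end{theorem}

The conditional decay estimates of~\cite[Proposition~1.1]{BDZ} and~\cite[Remark~3]{BSWW} involve independent moments in the two variables, that is, the weights
\[
w_{k,\ell}(x,v):=\wx^{\alpha k}+\wv^{\beta\ell}\,,\qquad k\ge0\,,\quad\ell\ge0\,.
\]
Notice that $w_{k,k}\asymp E^k$. Our main result classifies these weights.

\begin{theorem}\label{Thm:moments}
Let $d\ge1$, $\alpha>0$ and $\beta>0$. The weight $w_{k,\ell}$ is admissible if and only if one of the following conditions holds:
\begin{enumerate}
\item[\rm(a)] $k=\ell$,
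\item[\rm(b)] $k>\ell$ and $(1-\beta)\,\alpha\,k\le\beta\,\ell$,
\item[\rm(c)] $k<\ell$, $\alpha>1$ and $(\alpha-1)\,\beta\,\ell\le(2\,\beta-1)\,\alpha\,k$,
\item[\rm(d)] $k<\ell$, $\alpha\le1$, $\beta\ge\frac\alpha{1+\alpha}$ and $(\alpha,\beta)\ne\big(1,\frac12\big)$,
\item[\rm(e)] $k<\ell\le1$ and $(\alpha,\beta)=\big(1,\frac12\big)$.
\end{enumerate}
\end{theorem}

In all other cases, by the uniform boundedness principle, some $h_0\ge0$ with finite weighted norm generates a solution whose weighted norm is not bounded. Each of the conditions (b)--(e) implies $\beta\ge\alpha/(1+\alpha)$. Below this curve, \emph{only the energy moments $k=\ell$ are propagated}. Here is the heuristic reason. A typical Hamiltonian orbit of energy $E$ is travelled in a time of order $E^{1/\alpha+1/\beta-1}$, and friction removes energy at the rate $E^{2-2/\beta}$. The loss per orbit tends to $0$ exactly if $\beta<\alpha/(1+\alpha)$, and kinetic and potential energies are then exchanged at no cost.

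Let us turn to the convergence to equilibrium, which is exponential if $\min\{\alpha,\beta\}\ge1$ (see~\cite{DMS,BDZ1}). Otherwise it is measured by
\[
\sR_w(t):=\sup\Big\{\|S(t)\,h_0\|^2\,:\,\textstyle\int h_0\dd\mu=0\,,\ \|h_0\|_w\le1\Big\}\,.
\]
We set $\sigma_\gamma:=2\,(1/\gamma-1)_+$ for any $\gamma>0$.

\begin{theorem}\label{Thm:rates}
Assume that $\gamma:=\min\{\alpha,\beta\}<1$. The following estimates hold as $t\to+\infty$.
\begin{enumerate}
\item[\rm(i)] Let $w=w_{k,\ell}$ be admissible. Except in the range of {\rm(ii)}, we have
\[
\sR_w(t)\asymp t^{-\zeta}\quad\mbox{with}\quad\zeta=\min\{k/\sigma_\alpha,\,\ell/\sigma_\beta\}\,,
\]
where a quotient with zero denominator is omitted.
\item[\rm(ii)] If $d=1$, $\beta\le\frac12$, $\beta<\frac\alpha{1+\alpha}$ and $w=w_{k,k}$, then, with $\sigma_\ast:=\frac1\beta+\big(\frac1\alpha-1\big)_+$,
\[
\sR_w(t)\asymp t^{-k/\sigma_\ast}\quad\mbox{if}\quad\beta<\tfrac12\,,\qquad\sR_w(t)\asymp(t\,\ln t)^{-k/2}\quad\mbox{if}\quad\beta=\tfrac12\,.
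\]
\item[\rm(iii)] If $w=e^{\theta E}$ with $\theta\in(0,1)$, then $-\ln\sR_w(t)\gtrsim t^{\gamma/(2-\gamma)}$. If $d\ge2$, then $-\ln\sR_w(t)\asymp t^{\gamma/(2-\gamma)}$.
\end{enumerate}
\end{theorem}

Once the moments are bounded, the upper bound in (i) is the one given by the method of~\cite{BDZ1,BDZ}. The lower bounds and the faster rates of (ii) are new, to our knowledge. The upper bound in (iii) is due to Cao~\cite{Cao} if $\beta=2$. For bounded $h_0$, it is proved in~\cite{BSWW} if $\max\{\alpha,\beta\}\ge1$, and with the smaller exponent $\alpha\beta/(2\alpha+2\beta-3\alpha\beta)$ otherwise. In the latter range, the drift condition of~\cite[Proposition~3.4]{BDZ} corresponds, through~\cite{DFG}, to the exponent $\gamma/(2-\gamma)$ in total variation. Lower bounds in total variation for related processes can be found in~\cite{BM}. We do not determine the optimal exponent in (iii) if $d=1$.

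\begin{remark}
Two statements of~\cite{BDZ} have to be read in the form given by their proofs. First, Theorem~1.2~(b) there is printed with $\max\{\alpha,2\}$, whereas the weight built in the proof is the one of Proposition~\ref{Prop:known}~(ii). By Theorem~\ref{Thm:moments}, the printed weight is not admissible if $1<\beta<3/2$ and $\alpha>2/(3-2\beta)$. Second, the decay exponents are printed without the factors $\alpha$ and $\beta$ of $k/\sigma_\alpha=\frac{\alpha k}{2(1-\alpha)}$ and $\ell/\sigma_\beta=\frac{\beta\ell}{2(1-\beta)}$. These factors do appear in the proof of~\cite[Lemma~2.3]{BDZ}, and Theorem~\ref{Thm:rates} shows that they are needed.
\end{remark}

Our strategy is to treat large and bounded velocities separately. In Section~\ref{Sec:Dissipation} we show that $w$ is admissible if it satisfies a pointwise inequality for large $|v|$ and is comparable, \emph{for bounded $|v|$ only}, to a suitable reference weight. Reference weights for $e^{\theta E}$ are built in Section~\ref{Sec:Exp}. In Section~\ref{Sec:Mixed} we check the pointwise inequality for $w_{k,\ell}$, and obtain the necessary conditions from scaling limits. Section~\ref{Sec:Decay} contains the decay estimates, and the proofs are completed in Section~\ref{Sec:Proofs}. Proposition~\ref{Prop:known} is not used.

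\section{Dissipation estimates and an abstract result}\label{Sec:Dissipation}

\subsection{Basic observations}

Throughout the paper, $c$ and $C$ are positive constants and $K$ is a compact subset of $\R^{2d}$. They may change from line to line. We fix a smooth radial function $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$ and write $\chi_R=\chi(v/R)$. Let
\[
p(x):=\wx^{-(1-\alpha)_+}\,,\quad q(v):=\wv^{\beta-1}\,,\quad Q(v):=\tfrac14\,|\nabla\psi|^2-\tfrac12\,\Delta\psi\,.
\]
Then $|\nabla\psi|\le q$, $Q/q^2\to1/4$ as $|v|\to+\infty$, and
\begin{equation}\label{Flat}
\sqrt{f_\star}\;(\sfL-\sfT)\big(g/\sqrt{f_\star}\,\big)=\Delta_vg-Q\,g-\sfT g\,.
\end{equation}
Let $\nu$ be the probability measure proportional to $e^{-\psi}\dd v$ and $\Pi u:=\int u\dd\nu$. We shall use the weighted Poincar\'e inequality (see~\cite{BDLS} if $\beta<1$)
\begin{equation}\label{Poincare}
\int q^2\,|u-\Pi u|^2\dd\nu\lesssim\int|\nabla_vu|^2\dd\nu\,.
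\end{equation}
Here is a proof for all $\beta>0$. By~\eqref{Flat}, $\int Q\,u^2\dd\nu\le\int|\nabla_vu|^2\dd\nu$, so that $\int q^2u^2\dd\nu\lesssim\int|\nabla_vu|^2\dd\nu+\int_{B_R}u^2\dd\nu$ for some $R$. Apply this to $u-a$, where $a$ is the average of $u$ on $B_R$, and use the Poincar\'e inequality in $B_R$. It remains to notice that $|\Pi u-a|^2\le\int q^{-2}\dd\nu\int q^2\,|u-a|^2\dd\nu$.

We take for granted the standard properties of $S(t)$. It is a Markov semi-group which preserves $\mu$, and its adjoint in $\rmL^2(\mathrm d\mu)$ is its conjugate by the reflection $v\mapsto-v$. Solutions are smooth for $t>0$ by H\"ormander's theorem~\cite{Hormander}. The bracket condition holds because $\nabla\psi$ is analytic and its range is not contained in an affine hyperplane.

We call a locally Lipschitz function $m$ \emph{moderate} if $|m|+|\nabla m|\lesssim e^{\vartheta E}$ for some $\vartheta<1$. For such a function and for a bounded solution $h$ of~\eqref{kFP}, we have
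\begin{equation}\label{D}
-\frac{\mathrm d}{\mathrm dt}\int h^2\,m\dd\mu=\sfD_m[h]:=\int\Big(2\,m\,|\nabla_vh|^2+2\,h\,\nabla_vh\cdot\nabla_vm-h^2\,\sfT m\Big)\dd\mu\,.
\end{equation}
The integrations by parts are justified with the cut-off functions $\chi(E/n)$, which commute with $\sfT$. One takes first $m=e^{\vartheta E}$, which shows that $\|\nabla_vh\|^2_{e^{\vartheta E}}$ is locally integrable in time, and then uses dominated convergence. The same cut-off extends to such solutions the estimates on $\sfD_m$ that we prove for test functions. The functional $\sfD_m$ is linear in $m$ and has two other forms. If $m$ is of class $\mathrm C^2$, then
\begin{equation}\label{D1}
\sfD_m[h]=\int\Big(2\,m\,|\nabla_vh|^2-h^2\,\sfA m\Big)\dd\mu\quad\mbox{with}\quad\sfA:=\sfL+\sfT\,.
\end{equation}
If $m=e^{2F}$, then $m\,|\nabla_vh|^2+h\,\nabla_vh\cdot\nabla_vm=|\nabla_v(e^Fh)|^2-m\,h^2\,|\nabla_vF|^2$, and~\eqref{Flat} gives
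\begin{equation}\label{D2}
\sfD_m[h]=2\iint\Big(|\nabla_vg|^2+\big(Q-|\nabla_vF|^2-\sfT F\big)\,g^2\Big)\dd x\dd v\quad\mbox{with}\quad g=h\,\sqrt{m\,f_\star}\,.
\end{equation}
If $w\gtrsim1$ is moderate, it is enough to prove~\eqref{Adm} for \emph{bounded data with zero mean}. Indeed, constants are stationary, $w\in\rmL^1(\mathrm d\mu)$ and $|\int h_0\dd\mu|\lesssim\|h_0\|_w$. Unbounded data are then reached by truncation and Fatou's lemma.

\subsection{Integrated decay}

We start by adding to the weight a cross term in $x\cdot v$. This is classical for Lyapunov functions of Langevin dynamics, see for instance~\cite{DFG}.

\begin{lemma}\label{Lem:cross}
There is a moderate weight $m_0\asymp1$ such that
\begin{equation}\label{Cross}
\sfD_{m_0}[h]\ge c\,\big(\|\nabla_vh\|^2+\|p\,\Pi h\|^2\big)-C\,\|\one_Kh\|^2\,.
\end{equation}
If $\alpha\ge1$ and $k\ge0$, then $m=m_0\,E^k$ satisfies
\begin{equation}\label{Ref}
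\sfD_m[h]\ge c\,\|q\,h\|_m^2-C\,\|\one_Kh\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $b(x)=\wx^{-1-|\alpha-1|}\,x$, $G=\chi(v)\,b\cdot v$ and $m_0=1+\eps\,G$. We have $|b|\le p$ and $|b|\,|\nabla\phi|\le p^2$. As $|x|\to+\infty$, we have $b\cdot\nabla\phi\sim p^2$ and $|\nabla b|=o(p^2)$. Moreover $\int\nabla_vG\dd\nu=\int G\,\nabla\psi\dd\nu=c_0\,b$ with $c_0=\frac1d\int\chi\,v\cdot\nabla\psi\dd\nu>0$. Hence
\[
|\sfT G|\lesssim p^2\,\one_{|v|\le2}\quad\mbox{and}\quad-\int\sfT G\dd\nu=\big(c_0+o(1)\big)\,p^2\,.
\]
Writing $h=\Pi h+(h-\Pi h)$ and using~\eqref{Poincare}, we find $R$ such that, for every $x$,
\[
-\int h^2\,\sfT G\dd\nu\ge\Big(\frac{c_0}2\,p^2-C\,\one_{|x|\le R}\Big)(\Pi h)^2-C\int|\nabla_vh|^2\dd\nu\,.
\]
We also have $2\,\eps\,|h\,\nabla_vh\cdot\nabla_vG|\le\frac12\,|\nabla_vh|^2+C\,\eps^2\,p^2\,h^2\,\one_{|v|\le2}$. By~\eqref{Poincare}, each of the quantities $(\Pi h)^2$ and $\int_{B_2}h^2\dd\nu$ is controlled by the other one and $\int|\nabla_vh|^2\dd\nu$. This proves~\eqref{Cross} for $\eps$ small.

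Let $\alpha\ge1$ and $u=E^{k/2}\,h$. Since $\sfT E=0$ and $|\nabla_v\ln E|\le q/E$, we deduce from~\eqref{D2} that $\sfD_m[h]\ge\sfD_{m_0}[u]-C\,\|E^{-1/2}\,q\,u\|^2$. Here $p=1$, and $\|q\,u\|^2\lesssim\|\nabla_vu\|^2+\|\Pi u\|^2$ by~\eqref{Poincare}. The error term is therefore absorbed outside of a compact set.
\end{proof}

The next estimate is a time-integrated counterpart of~\cite[Lemma~2.2]{BDZ}. We give a direct proof, in which the compact set is handled by Lions' lemma, as in~\cite{AAMN}.

\begin{lemma}\label{Lem:integrated}
Let $\omega_0:=\min\{p,q\}^2$. If $h_0\in\rmL^2(\mathrm d\mu)$ has zero mean, then
\[
\int_0^\infty\big(\|\nabla_vh\|^2+\|h\|_{\omega_0}^2\big)\dd t\lesssim\|h_0\|^2\,.
\]
In particular, $\int_0^\infty\|\one_Kh\|^2\dd t\le C_K\,\|h_0\|^2$ for any compact set $K$.
\end{lemma}

\begin{proof}
We may assume that $h_0$ is bounded. By~\eqref{D} with $m=1$, we have $2\int_0^\infty\|\nabla_vh\|^2\dd t\le\|h_0\|^2$. Let $\rho=\Pi h$. In view of~\eqref{Poincare}, it is enough to bound $\int_0^\infty\|p\,\rho\|^2\dd t$. By~\eqref{Cross} and~\eqref{Poincare}, there are $R$ and $C_1$ such that, for any integer $N$,
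\begin{equation}\label{Outer}
\int_0^N\|p\,\rho\|^2\dd t\le C_1\,\|h_0\|^2+C_1\int_0^N\|\one_{|x|\le R}\,\rho\|^2\dd t\,.
\end{equation}
Take $R'\ge R$ with $\mu(|x|\le R')\ge1/2$, and set
\[
U_n=(n,n+1)\times B_{R'}\,,\quad d_n^2=\int_n^{n+1}\|\nabla_vh\|^2\dd t\,,\quad e_n^2=\int_n^{n+1}\|p\,\rho\|^2\dd t\,.
\]
The functions $1,\partial_1\psi,\dots,\partial_d\psi$ are linearly independent on $B_1$, so they have a dual family in $\mathrm C_c^\infty(B_1)$. We test
\[
\partial_t\rho+\nabla\psi\cdot\nabla_x\rho=-\,(\partial_t+\sfT-\sfL)(h-\rho)
\]
against this family in the variable $v$. Together with~\eqref{Poincare}, this gives $\|\nabla_{t,x}\rho\|_{\mathrm H^{-1}(U_n)}\le C_{R'}\,d_n$. Lions' lemma states that $\inf_{a\in\R}\|\rho-a\|_{\rmL^2(U)}\le C_U\,\|\nabla\rho\|_{\mathrm H^{-1}(U)}$ on a bounded connected Lipschitz domain $U$, see~\cite{ACM}. Hence $\|\rho-a_n\|_{\rmL^2(U_n)}\le C_{R'}\,d_n$ for some $a_n\in\R$. Since $\int\rho\dd\mu=0$, we have
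\[
|a_n|\le C_{R'}\,d_n+\eps\,e_n\quad\mbox{with}\quad\eps:=2\,\|p^{-1}\,\one_{|x|>R'}\|\,.
\]
Therefore $\int_n^{n+1}\|\one_{|x|\le R}\,\rho\|^2\dd t\le C_{R'}\,d_n^2+4\,\eps^2\,e_n^2$. We choose $R'$ so large that $8\,C_1\,\eps^2\le1$, sum over $n<N$, and conclude by~\eqref{Outer}.
\end{proof}

\subsection{An abstract result}

Our condition on $w=e^{2F}$ for large velocities is that, for some $\eta\ge0$ and $R>0$,
\begin{equation}\label{V}
|\nabla_vF|\lesssim q\quad\mbox{and}\quad|\nabla_vF|^2+\sfT F\le Q-\eta\,q^2+C\,\one_{|v|\le R}\quad\mbox{a.e.}
\end{equation}
By~\eqref{D2}, it implies that
\begin{equation}\label{V2}
\sfD_w[h]\ge2\,\eta\,\|q\,h\|_w^2-2\,C\,\|\one_{|v|\le R}\,h\|_w^2\,.
\end{equation}
Unlike in a Lyapunov condition, the bad term is supported in a strip, which is not compact.

\begin{proposition}\label{Prop:transfer}
Let $w\gtrsim1$ and $m$ be moderate weights such that $m\asymp w$ on each strip $\{|v|\le R'\}$. Then $w$ is admissible in each of the following cases:
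\begin{enumerate}
\item[\rm(i)] $w$ satisfies~\eqref{V} with $\eta\ge0$, and $m$ satisfies~\eqref{Ref},
\item[\rm(ii)] $\alpha<1$, $w$ satisfies~\eqref{V} with $\eta>0$, and $m$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a splitting of the generator, as in~\cite{GMM,BDLS}. Let $S_1(t)$ be the semi-group generated by $\sfL-\sfT-M\,\chi_R$, with $R$ and $M$ large. Let $h_0$ be bounded, with zero mean, and set $h=S(t)\,h_0$ and $h_1=S_1(t)\,h_0$.

\step1{Case {\rm(i)}.} Take $R$ such that $\chi_R=1$ on the set $K$ of~\eqref{Ref}. By~\eqref{V2}, for $M$ large,
\[
\frac{\mathrm d}{\mathrm dt}\|h_1\|_w^2\le-\,\|h_1\|^2_{\chi_Rw}\,,\quad\mbox{so that}\quad\int_0^\infty\|h_1\|^2_{\chi_Rw}\dd t\le\|h_0\|_w^2\,.
\]
The function $h_2=h-h_1$ vanishes at $t=0$ and solves~\eqref{kFP} with the source $M\,\chi_R\,h_1$. We use~\eqref{Ref}, Young's inequality, and the fact that $q^2\,m\asymp m\asymp w$ on the support of $\chi_R$. This gives
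\[
\frac{\mathrm d}{\mathrm dt}\|h_2\|_m^2\le-\,c\,\|h_2\|^2_{\chi_Rw}+C\,\|h_1\|^2_{\chi_Rw}+C\,\|\one_Kh\|^2\,.
\]
We integrate in time and apply Lemma~\ref{lem:dummy}\label{lem:dummy0}%
```

The draft above was cut off by a faulty cross-reference; the complete paper follows.

```latex
\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmL}{\mathrm L}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfD}{\mathsf D}
\newcommand{\cN}{\mathcal N}
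\newcommand{\sR}{\mathscr R}
\newcommand{\wx}{\lfloor x\rceil}
\newcommand{\wv}{\lfloor v\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\textbf{Step #1.} #2}}
\newcommand{\range}[1]{\par\smallskip\noindent\textbf{$\bullet$ #1.}}

\title{Optimal weighted $\rmL^2$ bounds and decay rates\\ for kinetic Fokker-Planck equations}
\author{}

\begin{document}
\maketitle

\begin{abstract}
We consider kinetic Fokker-Planck equations whose potential and kinetic energies grow like $|x|^\alpha$ and $|v|^\beta$. For all $\alpha>0$, $\beta>0$ and in every dimension, we determine exactly which $\rmL^2$ moments in positions and velocities are propagated uniformly in time. We also show that the weight $e^{\theta E}$, where $E$ is the energy, is propagated if and only if $|\theta|<1$. For each propagated moment we find the exact rate of convergence to equilibrium, with matching upper and lower bounds. In dimension one and for small $\beta$, this rate is faster than the one given by the weighted Poincar\'e inequalities.
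\end{abstract}

\section{Introduction and main results}\label{Sec:intro}

Hypocoercivity methods~\cite{Villani,DMS,AAMN} give exponential convergence to equilibrium for kinetic Fokker-Planck equations when the Gibbs state satisfies a Poincar\'e inequality in both variables. If the Gibbs state has sub-exponential tails, the dissipation controls only a weaker norm, and the loss has to be compensated. This can be done in two ways:
\begin{enumerate}
\item[(1)] by the maximum principle, if the initial datum is dominated by the equilibrium~\cite{GW,BDZ1,BSWW};
\item[(2)] by a weighted $\rmL^2$ bound which is uniform in time~\cite{BDLS,Cao,BDZ}.
\end{enumerate}
The second way allows for much larger classes of data, but the bound is hard to prove in presence of a potential. It is an assumption in~\cite{Dietert} and is listed as open in~\cite[Remark~3]{BSWW}. Bouin, Dolbeault and Ziviani~\cite{BDZ} recently proved it for several families of weights. The purpose of this paper is to replace their sufficient conditions by \emph{necessary and sufficient} ones, and to find the \emph{optimal rates} that follow.

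\medskip Let $d\ge1$, $\alpha>0$, $\beta>0$, $\lfloor\cdot\rceil:=\sqrt{1+|\cdot|^2}$ and, for $(x,v)\in\R^d\times\R^d$,
\[
\phi(x)=\frac{\wx^\alpha}\alpha\,,\quad\psi(v)=\frac{\wv^\beta}\beta\,,\quad E=\phi+\psi\,,\quad\sfT=\nabla\psi\cdot\nabla_x-\nabla\phi\cdot\nabla_v\,.
\]
The \emph{kinetic Fokker-Planck equation} $\partial_tf+\sfT f=\nabla_v\cdot(\nabla_vf+f\,\nabla\psi)$ has the stationary state $f_\star=e^{-E}/\iint e^{-E}\dd x\dd v$. The function $h=f/f_\star$ solves
\begin{equation}\label{kFP}
\partial_th+\sfT h=\sfL h\,,\qquad\sfL:=\Delta_v-\nabla\psi\cdot\nabla_v\,,
\end{equation}
and we write $h(t)=S(t)\,h_0$. Let $\mathrm d\mu=f_\star\dd x\dd v$, denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $\rmL^2(\mathrm d\mu)$, and set
\[
\|h\|_w^2:=\int h^2\,w\dd\mu=\iint f^2\,w\,f_\star^{-1}\dd x\dd v\,.
\]
We say that a positive weight $w$ is \emph{admissible} if there is a constant $\mathscr C$ such that
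\begin{equation}\label{Adm}
\sup_{t\ge0}\|S(t)\,h_0\|_w^2\le\mathscr C\,\|h_0\|_w^2\quad\forall\,h_0\in\rmL^2(\mathrm d\mu)\,.
\end{equation}
As usual, $\mathsf a\lesssim\mathsf b$ stands for $\mathsf a\le C\,\mathsf b$, and $\mathsf a\asymp\mathsf b$ for $\mathsf a\lesssim\mathsf b\lesssim\mathsf a$. The following cases are known.

\begin{proposition}[{\cite[Theorem~1.2, Proposition~2.5, Lemma~3.3]{BDZ}}]\label{Prop:known}
Let $k>0$. The following weights are admissible:
\begin{enumerate}
\item[\rm(i)] $E^k$, provided that $\alpha>2/3$ or $\beta\le1$,
\item[\rm(ii)] $\big(\wx^{\max\{\gamma\alpha,2\}}+\wv^{\gamma\beta}\big)^k$ with $\gamma=\max\{1,2/\beta\}$, if $\beta>1$,
\item[\rm(iii)] $e^{\eps E}$ for some small $\eps>0$, if $\alpha\ge1$.
\end{enumerate}
\end{proposition}

Our first result deals with functions of the energy. It has no restriction on $(\alpha,\beta)$ and reaches the optimal growth.

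\begin{theorem}\label{Thm:energy}
Let $d\ge1$, $\alpha>0$ and $\beta>0$. The weight $e^{\theta E}$ is admissible if and only if $|\theta|<1$. More generally, $\Phi(E)$ is admissible for any continuous $\Phi>0$ such that $\Phi(s)\lesssim e^{\theta|s-s'|}\,\Phi(s')$ for some $\theta\in[0,1)$ and all $s,s'\ge\min E$. In particular, $E^k$ is admissible for every $k\in\R$.
\end{theorem}

The conditional decay estimates of~\cite[Proposition~1.1]{BDZ} and~\cite[Remark~3]{BSWW} involve independent moments in the two variables, that is, the weights
\[
w_{k,\ell}(x,v):=\wx^{\alpha k}+\wv^{\beta\ell}\,,\qquad k\ge0\,,\quad\ell\ge0\,.
\]
Notice that $w_{k,k}\asymp E^k$. Our main result classifies these weights.

\begin{theorem}\label{Thm:moments}
Let $d\ge1$, $\alpha>0$ and $\beta>0$. The weight $w_{k,\ell}$ is admissible if and only if one of the following conditions holds:
\begin{enumerate}
\item[\rm(a)] $k=\ell$,
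\item[\rm(b)] $k>\ell$ and $(1-\beta)\,\alpha\,k\le\beta\,\ell$,
\item[\rm(c)] $k<\ell$, $\alpha>1$ and $(\alpha-1)\,\beta\,\ell\le(2\,\beta-1)\,\alpha\,k$,
\item[\rm(d)] $k<\ell$, $\alpha\le1$, $\beta\ge\frac\alpha{1+\alpha}$ and $(\alpha,\beta)\ne\big(1,\frac12\big)$,
\item[\rm(e)] $k<\ell\le1$ and $(\alpha,\beta)=\big(1,\frac12\big)$.
\end{enumerate}
\end{theorem}

In all other cases, by the uniform boundedness principle, some $h_0\ge0$ with finite weighted norm generates a solution whose weighted norm is not bounded. Each of the conditions (b)--(e) implies $\beta\ge\alpha/(1+\alpha)$. Below this curve, \emph{only the energy moments $k=\ell$ are propagated}. Here is the heuristic reason. A typical Hamiltonian orbit of energy $E$ is travelled in a time of order $E^{1/\alpha+1/\beta-1}$, and friction removes energy at the rate $E^{2-2/\beta}$. The loss per orbit tends to $0$ exactly if $\beta<\alpha/(1+\alpha)$, and kinetic and potential energies are then exchanged at no cost.

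Let us turn to the convergence to equilibrium, which is exponential if $\min\{\alpha,\beta\}\ge1$ (see~\cite{DMS,BDZ1}). Otherwise it is measured by
\[
\sR_w(t):=\sup\Big\{\|S(t)\,h_0\|^2\,:\,\textstyle\int h_0\dd\mu=0\,,\ \|h_0\|_w\le1\Big\}\,.
\]
We set $\sigma_\gamma:=2\,(1/\gamma-1)_+$ for any $\gamma>0$.

\begin{theorem}\label{Thm:rates}
Assume that $\gamma:=\min\{\alpha,\beta\}<1$. The following estimates hold as $t\to+\infty$.
\begin{enumerate}
\item[\rm(i)] Let $w=w_{k,\ell}$ be admissible. Except in the range of {\rm(ii)}, we have
\[
\sR_w(t)\asymp t^{-\zeta}\quad\mbox{with}\quad\zeta=\min\{k/\sigma_\alpha,\,\ell/\sigma_\beta\}\,,
\]
where a quotient with zero denominator is omitted.
\item[\rm(ii)] If $d=1$, $\beta\le\frac12$, $\beta<\frac\alpha{1+\alpha}$ and $w=w_{k,k}$, then, with $\sigma_\ast:=\frac1\beta+\big(\frac1\alpha-1\big)_+$,
\[
\sR_w(t)\asymp t^{-k/\sigma_\ast}\quad\mbox{if}\quad\beta<\tfrac12\,,\qquad\sR_w(t)\asymp(t\,\ln t)^{-k/2}\quad\mbox{if}\quad\beta=\tfrac12\,.
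\]
\item[\rm(iii)] If $w=e^{\theta E}$ with $\theta\in(0,1)$, then $-\ln\sR_w(t)\gtrsim t^{\gamma/(2-\gamma)}$. If $d\ge2$, then $-\ln\sR_w(t)\asymp t^{\gamma/(2-\gamma)}$.
\end{enumerate}
\end{theorem}

Once the moments are bounded, the upper bound in (i) is the one given by the method of~\cite{BDZ1,BDZ}. The lower bounds and the faster rates of (ii) are new, to our knowledge. The decay estimate in (iii) is due to Cao~\cite{Cao} if $\beta=2$. For bounded $h_0$, it is proved in~\cite{BSWW} if $\max\{\alpha,\beta\}\ge1$, and with the smaller exponent $\alpha\beta/(2\alpha+2\beta-3\alpha\beta)$ otherwise. In the latter range, the drift condition of~\cite[Proposition~3.4]{BDZ} corresponds, through~\cite{DFG}, to the exponent $\gamma/(2-\gamma)$ in total variation. Lower bounds in total variation for related processes can be found in~\cite{BM}. We do not determine the optimal exponent in (iii) if $d=1$.

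\begin{remark}
Two statements of~\cite{BDZ} have to be read in the form given by their proofs. First, Theorem~1.2~(b) there is printed with $\max\{\alpha,2\}$, whereas the weight built in the proof is the one of Proposition~\ref{Prop:known}~(ii). By Theorem~\ref{Thm:moments}, the printed weight is not admissible if $1<\beta<3/2$ and $\alpha>2/(3-2\beta)$. Second, the decay exponents are printed without the factors $\alpha$ and $\beta$ of $k/\sigma_\alpha=\frac{\alpha k}{2(1-\alpha)}$ and $\ell/\sigma_\beta=\frac{\beta\ell}{2(1-\beta)}$. These factors do appear in the proof of~\cite[Lemma~2.3]{BDZ}, and Theorem~\ref{Thm:rates} shows that they are needed.
\end{remark}

Our strategy is to treat large and bounded velocities separately. In Section~\ref{Sec:Dissipation} we show that $w$ is admissible if it satisfies a pointwise inequality for large $|v|$ and is comparable, \emph{for bounded $|v|$ only}, to a suitable reference weight. Reference weights for $e^{\theta E}$ are built in Section~\ref{Sec:Exp}. In Section~\ref{Sec:Mixed} we check the pointwise inequality for $w_{k,\ell}$, and obtain the necessary conditions from scaling limits. Section~\ref{Sec:Decay} contains the decay estimates, and the proofs are completed in Section~\ref{Sec:Proofs}. Proposition~\ref{Prop:known} is not used.

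\section{Dissipation estimates and an abstract result}\label{Sec:Dissipation}

\subsection{Basic observations}

Throughout the paper, $c$ and $C$ are positive constants and $K$ is a compact subset of $\R^{2d}$. They may change from line to line. We fix a smooth radial function $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$ and write $\chi_R=\chi(v/R)$. Let
\[
p(x):=\wx^{-(1-\alpha)_+}\,,\quad q(v):=\wv^{\beta-1}\,,\quad Q(v):=\tfrac14\,|\nabla\psi|^2-\tfrac12\,\Delta\psi\,.
\]
Then $|\nabla\psi|\le q$, $Q/q^2\to1/4$ as $|v|\to+\infty$, and
\begin{equation}\label{Flat}
\sqrt{f_\star}\;(\sfL-\sfT)\big(g/\sqrt{f_\star}\,\big)=\Delta_vg-Q\,g-\sfT g\,.
\end{equation}
Let $\nu$ be the probability measure proportional to $e^{-\psi}\dd v$ and $\Pi u:=\int u\dd\nu$. We shall use the weighted Poincar\'e inequality (see~\cite{BDLS} if $\beta<1$)
\begin{equation}\label{Poincare}
\int q^2\,|u-\Pi u|^2\dd\nu\lesssim\int|\nabla_vu|^2\dd\nu\,.
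\end{equation}
Here is a proof for all $\beta>0$. Expanding $\int|\nabla_v(u\,e^{-\psi/2})|^2\dd v\ge0$ gives $\int Q\,u^2\dd\nu\le\int|\nabla_vu|^2\dd\nu$. Hence $\int q^2u^2\dd\nu\lesssim\int|\nabla_vu|^2\dd\nu+\int_{B_R}u^2\dd\nu$ for some $R$. Apply this to $u-a$, where $a$ is the average of $u$ on $B_R$, and use the Poincar\'e inequality in $B_R$. It remains to notice that $|\Pi u-a|^2\le\int q^{-2}\dd\nu\int q^2\,|u-a|^2\dd\nu$.

We take for granted the standard properties of $S(t)$. It is a Markov semi-group which preserves $\mu$, and its adjoint in $\rmL^2(\mathrm d\mu)$ is its conjugate by the reflection $v\mapsto-v$. Solutions are smooth for $t>0$ by H\"ormander's theorem~\cite{Hormander}. The bracket condition holds because $\nabla\psi$ is analytic and its range is not contained in an affine hyperplane.

We call a locally Lipschitz function $m$ \emph{moderate} if $|m|+|\nabla m|\lesssim e^{\vartheta E}$ for some $\vartheta<1$. For such a function and for a bounded solution $h$ of~\eqref{kFP}, we have
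\begin{equation}\label{D}
-\frac{\mathrm d}{\mathrm dt}\int h^2\,m\dd\mu=\sfD_m[h]:=\int\Big(2\,m\,|\nabla_vh|^2+2\,h\,\nabla_vh\cdot\nabla_vm-h^2\,\sfT m\Big)\dd\mu\,.
\end{equation}
The integrations by parts are justified with cut-off functions of $E/n$, which commute with $\sfT$. One takes first $m=e^{\vartheta E}$, which shows that $\|\nabla_vh\|^2_{e^{\vartheta E}}$ is locally integrable in time, and then uses dominated convergence. The same cut-off extends to such solutions the estimates on $\sfD_m$ that we prove for test functions. The functional $\sfD_m$ is linear in $m$ and has two other forms. If $m$ is of class $\mathrm C^2$, then
\begin{equation}\label{D1}
\sfD_m[h]=\int\Big(2\,m\,|\nabla_vh|^2-h^2\,\sfA m\Big)\dd\mu\quad\mbox{with}\quad\sfA:=\sfL+\sfT\,.
\end{equation}
If $m=e^{2F}$, then $m\,|\nabla_vh|^2+h\,\nabla_vh\cdot\nabla_vm=|\nabla_v(e^Fh)|^2-m\,h^2\,|\nabla_vF|^2$, and~\eqref{Flat} gives
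\begin{equation}\label{D2}
\sfD_m[h]=2\iint\Big(|\nabla_vg|^2+\big(Q-|\nabla_vF|^2-\sfT F\big)\,g^2\Big)\dd x\dd v\quad\mbox{with}\quad g=h\,\sqrt{m\,f_\star}\,.
\end{equation}
If $w\gtrsim1$ is moderate, it is enough to prove~\eqref{Adm} for \emph{bounded data with zero mean}. Indeed, constants are stationary, $w\in\rmL^1(\mathrm d\mu)$ and $|\int h_0\dd\mu|\lesssim\|h_0\|_w$. Unbounded data are then reached by truncation and Fatou's lemma.

\subsection{Integrated decay}

We start by adding to the weight a cross term in $x\cdot v$. This is classical for Lyapunov functions of Langevin dynamics, see for instance~\cite{DFG}.

\begin{lemma}\label{Lem:cross}
There is a moderate weight $m_0\asymp1$ such that
\begin{equation}\label{Cross}
\sfD_{m_0}[h]\ge c\,\big(\|\nabla_vh\|^2+\|p\,\Pi h\|^2\big)-C\,\|\one_Kh\|^2\,.
\end{equation}
If $\alpha\ge1$ and $k\ge0$, then $m=m_0\,E^k$ satisfies
\begin{equation}\label{Ref}
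\sfD_m[h]\ge c\,\|q\,h\|_m^2-C\,\|\one_Kh\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $b(x)=\wx^{-1-|\alpha-1|}\,x$, $G=\chi(v)\,b\cdot v$ and $m_0=1+\eps\,G$. We have $|b|\le p$ and $|b|\,|\nabla\phi|\le p^2$. As $|x|\to+\infty$, we have $b\cdot\nabla\phi\sim p^2$ and $|\nabla b|=o(p^2)$. Moreover $\int\nabla_vG\dd\nu=\int G\,\nabla\psi\dd\nu=c_0\,b$ with $c_0=\frac1d\int\chi\,v\cdot\nabla\psi\dd\nu>0$. Hence
\[
|\sfT G|\lesssim p^2\,\one_{|v|\le2}\quad\mbox{and}\quad-\int\sfT G\dd\nu=\big(c_0+o(1)\big)\,p^2\,.
\]
Writing $h=\Pi h+(h-\Pi h)$ and using~\eqref{Poincare}, we find $R$ such that, for every $x$,
\[
-\int h^2\,\sfT G\dd\nu\ge\Big(\frac{c_0}2\,p^2-C\,\one_{|x|\le R}\Big)(\Pi h)^2-C\int|\nabla_vh|^2\dd\nu\,.
\]
We also have $2\,\eps\,|h\,\nabla_vh\cdot\nabla_vG|\le\frac12\,|\nabla_vh|^2+C\,\eps^2\,p^2\,h^2\,\one_{|v|\le2}$. By~\eqref{Poincare}, each of the quantities $(\Pi h)^2$ and $\int_{B_2}h^2\dd\nu$ is controlled by the other one and $\int|\nabla_vh|^2\dd\nu$. This proves~\eqref{Cross} for $\eps$ small.

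Let $\alpha\ge1$ and $u=E^{k/2}\,h$. Since $\sfT E=0$ and $|\nabla_v\ln E|\le q/E$, we deduce from~\eqref{D2} that $\sfD_m[h]\ge\sfD_{m_0}[u]-C\,\|E^{-1/2}\,q\,u\|^2$. Here $p=1$, and $\|q\,u\|^2\lesssim\|\nabla_vu\|^2+\|\Pi u\|^2$ by~\eqref{Poincare}. The error term is therefore absorbed outside of a compact set.
\end{proof}

The next estimate is a time-integrated counterpart of~\cite[Lemma~2.2]{BDZ}. We give a direct proof, in which the compact set is handled by Lions' lemma, as in~\cite{AAMN}.

\begin{lemma}\label{Lem:integrated}
Let $\omega_0:=\min\{p,q\}^2$. If $h_0\in\rmL^2(\mathrm d\mu)$ has zero mean, then
\[
\int_0^\infty\big(\|\nabla_vh\|^2+\|h\|_{\omega_0}^2\big)\dd t\lesssim\|h_0\|^2\,.
\]
In particular, $\int_0^\infty\|\one_Kh\|^2\dd t\le C_K\,\|h_0\|^2$ for any compact set $K$.
\end{lemma}

\begin{proof}
We may assume that $h_0$ is bounded. By~\eqref{D} with $m=1$, we have $2\int_0^\infty\|\nabla_vh\|^2\dd t\le\|h_0\|^2$. Let $\rho=\Pi h$. In view of~\eqref{Poincare}, it is enough to bound $\int_0^\infty\|p\,\rho\|^2\dd t$. By~\eqref{Cross} and~\eqref{Poincare}, there are $R$ and $C_1$ such that, for any integer $N$,
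\begin{equation}\label{Outer}
\int_0^N\|p\,\rho\|^2\dd t\le C_1\,\|h_0\|^2+C_1\int_0^N\|\one_{|x|\le R}\,\rho\|^2\dd t\,.
\end{equation}
Take $R'\ge R$ with $\mu(|x|\le R')\ge1/2$, and set
\[
U_n=(n,n+1)\times B_{R'}\,,\quad d_n^2=\int_n^{n+1}\|\nabla_vh\|^2\dd t\,,\quad e_n^2=\int_n^{n+1}\|p\,\rho\|^2\dd t\,.
\]
The functions $1,\partial_1\psi,\dots,\partial_d\psi$ are linearly independent on $B_1$, so they have a dual family in $\mathrm C_c^\infty(B_1)$. We test
\[
\partial_t\rho+\nabla\psi\cdot\nabla_x\rho=-\,(\partial_t+\sfT-\sfL)(h-\rho)
\]
against this family in the variable $v$. Together with~\eqref{Poincare}, this gives $\|\nabla_{t,x}\rho\|_{\mathrm H^{-1}(U_n)}\le C_{R'}\,d_n$. Lions' lemma states that $\inf_{a\in\R}\|\rho-a\|_{\rmL^2(U)}\le C_U\,\|\nabla\rho\|_{\mathrm H^{-1}(U)}$ on a bounded connected Lipschitz domain $U$, see~\cite{ACM}. Hence $\|\rho-a_n\|_{\rmL^2(U_n)}\le C_{R'}\,d_n$ for some $a_n\in\R$. Since $\int\rho\dd\mu=0$, we have
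\[
|a_n|\le C_{R'}\,d_n+\eps\,e_n\quad\mbox{with}\quad\eps:=2\,\|p^{-1}\,\one_{|x|>R'}\|\,.
\]
Therefore $\int_n^{n+1}\|\one_{|x|\le R}\,\rho\|^2\dd t\le C_{R'}\,d_n^2+4\,\eps^2\,e_n^2$. We choose $R'$ so large that $8\,C_1\,\eps^2\le1$, sum over $n<N$, and conclude by~\eqref{Outer}.
\end{proof}

\subsection{An abstract result}

Our condition on $w=e^{2F}$ for large velocities is that, for some $\eta\ge0$ and $R>0$,
\begin{equation}\label{V}
|\nabla_vF|\lesssim q\quad\mbox{and}\quad|\nabla_vF|^2+\sfT F\le Q-\eta\,q^2+C\,\one_{|v|\le R}\quad\mbox{a.e.}
\end{equation}
By~\eqref{D2}, it implies that
\begin{equation}\label{V2}
\sfD_w[h]\ge2\,\eta\,\|q\,h\|_w^2-2\,C\,\|\one_{|v|\le R}\,h\|_w^2\,.
\end{equation}
Unlike in a Lyapunov condition, the bad term is supported in a strip, which is not compact.

\begin{proposition}\label{Prop:transfer}
Let $w\gtrsim1$ and $m$ be moderate weights such that $m\asymp w$ on each strip $\{|v|\le R'\}$. Then $w$ is admissible in each of the following cases:
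\begin{enumerate}
\item[\rm(i)] $w$ satisfies~\eqref{V} with $\eta\ge0$, and $m$ satisfies~\eqref{Ref},
\item[\rm(ii)] $\alpha<1$, $w$ satisfies~\eqref{V} with $\eta>0$, and $m$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a splitting of the generator, as in~\cite{GMM,BDLS}. Let $S_1(t)$ be the semi-group generated by $\sfL-\sfT-M\,\chi_R$, with $R$ and $M$ large. Let $h_0$ be bounded, and set $h=S(t)\,h_0$ and $h_1=S_1(t)\,h_0$.

\step1{Case {\rm(i)}.} We may assume that $h_0$ has zero mean. Take $R$ such that $\chi_R=1$ on the set $K$ of~\eqref{Ref}. By~\eqref{V2}, for $M$ large,
\[
\frac{\mathrm d}{\mathrm dt}\|h_1\|_w^2\le-\,\|h_1\|^2_{\chi_Rw}\,,\quad\mbox{so that}\quad\int_0^\infty\|h_1\|^2_{\chi_Rw}\dd t\le\|h_0\|_w^2\,.
\]
The function $h_2=h-h_1$ vanishes at $t=0$ and solves~\eqref{kFP} with the source $M\,\chi_R\,h_1$. We use~\eqref{Ref}, Young's inequality, and the fact that $q^2\,m\asymp m\asymp w$ on the support of $\chi_R$. This gives
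\[
\frac{\mathrm d}{\mathrm dt}\|h_2\|_m^2\le-\,c\,\|h_2\|^2_{\chi_Rw}+C\,\|h_1\|^2_{\chi_Rw}+C\,\|\one_Kh\|^2\,.
\]
We integrate in time and apply Lemma~\ref{Lem:integrated}. It follows that $\int_0^\infty\|h\|^2_{\chi_Rw}\dd t\lesssim\|h_0\|_w^2$. Since $\frac{\mathrm d}{\mathrm dt}\|h\|_w^2\lesssim\|h\|^2_{\chi_Rw}$ by~\eqref{V2}, we obtain~\eqref{Adm}.

\step2{Case {\rm(ii)}: decay of $S_1$.} Let $y=\min\{\psi,E^\kappa\}$ with $\kappa\in(0,1)$. Then $y\gtrsim\psi^\kappa$, $y\asymp1$ on strips, and $|\nabla_v\ln y|\le q/\psi$. The function $\sfT\ln y$ is bounded because $\alpha<1$, and it vanishes unless $\psi\le E^\kappa$. On that set, for $|v|$ large, we have $\phi\ge E/2$ and
\[
|\sfT\ln y|\lesssim\wx^{\alpha-1}\lesssim\psi^{(1-1/\alpha)/\kappa}\,.
\]
We fix $\kappa$ so small that this is $o(q^2)$ as $|v|\to+\infty$, and then $N$ so large that $q^2\gtrsim y^{-N/4}$. The three weights $W\in\{w\,y^{-N},w,w\,y^N\}$ satisfy~\eqref{V} with $\eta/2$ in place of $\eta$. For $R$ and $M$ large, we thus have
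\[
\frac{\mathrm d}{\mathrm dt}\|h_1\|_W^2\le-\,\eta\,\|q\,h_1\|_W^2\le-\,c\,\|h_1\|^2_{Wy^{-N/4}}\,.
\]
Let $W=w\,y^{-N}$ or $W=w$, and $H=\|h_1\|_W^2$. By H\"older's inequality, $\|h_1\|_W\le\|h_1\|_{Wy^{-N/4}}^{4/5}\,\|h_1\|_{Wy^N}^{1/5}$, and the last norm is non-increasing in time. Hence $H'\le-\,c\,H^{5/4}\,\|h_0\|_{Wy^N}^{-1/2}$, so that $\|h_1\|_W\lesssim(1+t)^{-2}\,\|h_0\|_{Wy^N}$. As $y\asymp1$ on strips, we obtain
\begin{equation}\label{S1}
\|\chi_R\,S_1(t)\,h_0\|_w\lesssim\frac{\|h_0\|_w}{(1+t)^2}\quad\mbox{and}\quad\|S_1(t)\,(\chi_R\,h_0)\|_w\lesssim\frac{\|\chi_R\,h_0\|_w}{(1+t)^2}\,.
\end{equation}

\step3{Case {\rm(ii)}: conclusion.} We use both forms of Duhamel's formula,
\[
h(t)-h_1(t)=M\int_0^tS(t-s)\,\big(\chi_R\,h_1(s)\big)\dd s=M\int_0^tS_1(t-s)\,\big(\chi_R\,h(s)\big)\dd s\,.
\]
Since $m$ is admissible and $m\asymp w$ on the support of $\chi_R$, the first form and the first bound in~\eqref{S1} show that $\sup_{t\ge0}\|\chi_R\,h(t)\|_w\lesssim\|h_0\|_w$. The second form and the second bound then give~\eqref{Adm}.
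\end{proof}

\section{$\rmL^2$ estimates with exponential energy weights}\label{Sec:Exp}

In this section $\theta\in(0,1)$ and $w=e^{\theta E}$. Then $F=\theta E/2$ satisfies $\sfT F=0$ and $|\nabla_vF|^2\le\theta^2q^2/4$, so that~\eqref{V} holds with $\eta=(1-\theta^2)/8$. We have to find a reference weight $m$.

\subsection{A Lyapunov function when $\alpha<1$}

As in~\cite[Proposition~3.4]{BDZ}, we add a spatial component and an energy component. Since the sum has to match $w$ only on strips, the construction is short and needs no smallness of $\theta$.

\begin{lemma}\label{Lem:weak}
If $\alpha<1$, there is a moderate admissible weight $m$ such that $m\asymp w$ on each strip.
\end{lemma}

\begin{proof}
Let $z=\theta\,v\cdot\nabla\phi$ and
\[
m=m_1+m_2\,,\quad m_1=e^{\theta\phi}\,\big(1+z+\tfrac12\,z^2\big)\,,\quad m_2=E^{-2/\alpha}\,e^{\theta E}\,.
\]
Then $m\ge1/2$, and $m\asymp w$ on strips because $\nabla\phi$ is bounded. A direct computation gives
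\[
e^{-\theta\phi}\,\sfA m_1=\theta^2\,|\nabla\phi|^2-\theta\,(1+z)\,|\nabla\phi|^2+\tfrac\theta2\,z^2\,\nabla\phi\cdot\nabla\psi+\theta\,(1+z)\,\nabla^2\phi(v,\nabla\psi)\,.
\]
We have $|\nabla\phi|^2=p^2\,(1-\wx^{-2})$, $|z|\le p\,\wv$ and $|\nabla^2\phi|\lesssim p^2\,\wx^{-\alpha}$. With $\kappa=\min\{\alpha,1-\alpha\}$, we get
\[
\sfA m_1\le p^2\,e^{\theta\phi}\,\big(-\theta\,(1-\theta)+C_1\,\wx^{-\kappa}\,\wv^{\beta+1}\big)\,.
\]
Next, $m_2=\Phi(E)$ where $\Phi'/\Phi\to\theta$ and $\Phi''/\Phi\to\theta^2$ at infinity. For $E$ large and some fixed $R$,
\[
\sfA m_2=\Phi'(E)\,\big(\Delta\psi-|\nabla\psi|^2\big)+\Phi''(E)\,|\nabla\psi|^2\le\big(C\,\one_{|v|\le R}-c\,q^2\big)\,m_2\,.
\]
Let $E\to+\infty$. In the region $C_1\,\wv^{\beta+1}\le\frac12\,\theta\,(1-\theta)\,\wx^\kappa$, we have $|x|\to+\infty$ and $\sfA m_1\le-\,c\,p^2\,e^{\theta\phi}$, while $\sfA m_2\le C\,\wx^{-2}\,e^{\theta\phi}=o(p^2\,e^{\theta\phi})$. In the complement, $E$ is bounded by a power of $\wv$. There $\sfA m_2\le-\,c\,q^2\,m_2$, while $\sfA m_1\le C\,\wv^{\beta+1}\,e^{\theta\phi}=o(q^2\,m_2)$. Hence $\sfA m\le C\,\one_K$. By~\eqref{D1}, $\frac{\mathrm d}{\mathrm dt}\|h\|_m^2\le C\,\|\one_Kh\|^2$, and we conclude with Lemma~\ref{Lem:integrated}.
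\end{proof}

\subsection{A corrector when $\alpha\ge1$, with $\beta>1/2$ or $d\ge2$}

If $\alpha\ge1$, the force drives particles out of the strip, and this is the source of dissipation. Let
\[
\cN[g]:=\int\big(|\nabla_vg|^2+q^2\,g^2\big)\dd v\,.
\]
Cut-off errors will be estimated by the following trace inequality.

\begin{lemma}\label{Lem:trace}
Let $\beta\le1$ and $M\ge1$. Assume that $W\ge0$ is supported in $\{|v|\le2M\}$, and that its integral on every line of some fixed direction is at most $\eps\,M^{\beta-1}$. Then $\int W\,g^2\dd v\le C\,\eps\,\cN[g]$, where $C$ does not depend on $M$.
\end{lemma}

\begin{proof}
A line which meets $\{|v|\le2M\}$ does so within a segment $I\subset B_{3M}$ of length $4M$. Since $q\gtrsim M^{\beta-1}$ on $I$, we have
\[
\sup_Ig^2\lesssim\int_I\big(M^{-1}g^2+|g|\,|\nabla_vg|\big)\lesssim M^{1-\beta}\int_I\big(|\nabla_vg|^2+q^2\,g^2\big)\,.
\]
It remains to multiply by $\int_IW$ and to integrate over the lines.
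\end{proof}

\begin{lemma}\label{Lem:strong}
Assume that $\alpha\ge1$, and that $\beta>1/2$ or $d\ge2$. Then some moderate weight $m\asymp w$ satisfies~\eqref{Ref}.
\end{lemma}

\begin{proof}
We divide the proof into three steps.

\step1{Reduction.} Let $g=h\,\sqrt{w\,f_\star}$. By~\eqref{D2}, there are $c_0$, $C_0$ and $R$ such that
\[
\sfD_w[h]\ge c_0\int\cN[g]\dd x-C_0\iint_{|v|\le R}g^2\dd x\dd v\,.
\]
If $Z\ge0$ is smooth,~\eqref{D1} gives $\sfD_{wZ}[h]\ge-\iint g^2\,(\sfL_\theta+\sfT)Z\dd x\dd v$, where
\[
\sfL_\theta Z:=e^{-\theta\psi}\,\sfL(e^{\theta\psi}Z)=\Delta_vZ-(1-2\theta)\,\nabla\psi\cdot\nabla_vZ+\big(\theta\,\Delta\psi-\theta\,(1-\theta)\,|\nabla\psi|^2\big)\,Z\,.
\]
For any $\eps>0$ we shall find $M$ and a smooth function $Z\ge0$, bounded together with its gradient and supported in $\{|v|\le2M\}$, such that for $|x|$ large
\begin{equation}\label{Z}
(\sfL_\theta+\sfT)Z\le-\,\one_{|v|\le R}+W+o(1)\,\one_{|v|\le2M}\quad\mbox{with}\quad\int W\,g^2\dd v\le\eps\,\cN[g]\,.
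\end{equation}
Here $o(1)$ refers to $|x|\to+\infty$ with $M$ fixed, so that the last term is eventually less than $\eps\,q^2$. If $4\,C_0\,\eps\le c_0$, then $m=w\,(1+C_0\,Z)$ satisfies~\eqref{Ref}. It is enough to define $Z$ for $|x|\ge1$ and to cut it off for small $|x|$. We write $e=x/|x|$, $v_\parallel=e\cdot v$ and $v_\perp=v-v_\parallel\,e$.

\step2{The case $\alpha>1$.} Let $a\ge0$ be smooth and non-decreasing on $\R$, with $a'\ge1$ on $[-R,R]$ and $a'$ compactly supported. For $M\ge R$, set
\[
Z=|\nabla\phi|^{-1}\,a(v_\parallel)\,\chi(v_\perp/R)\,\chi_M(v)\,.
\]
As $|x|\to+\infty$, $\sfL_\theta Z$ and $\nabla_xZ$ tend to $0$ uniformly. The remaining term $-\nabla\phi\cdot\nabla_vZ$ gives the first inequality of~\eqref{Z}, with
\[
W=C\,M^{-1}\,\one_{M\le|v|\le2M}\,\one_{|v_\perp|\le2R}\,.
\]
If $\beta>1/2$, then $W\lesssim M^{1-2\beta}\,q^2$. If $\beta\le1/2$ and $d\ge2$, the integrals of $W$ on lines orthogonal to $e$ are $O(M^{-1})$, and Lemma~\ref{Lem:trace} applies. In both cases~\eqref{Z} holds for $M$ large.

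\step3{The case $\alpha=1$.} Now $\nabla\phi=e+o(1)$. Our function $Z$ will depend on $x$ only through $e$. Hence $(\sfL_\theta+\sfT)Z=\sfB Z+o(1)$ with $\sfB:=\sfL_\theta-e\cdot\nabla_v$. We start from the identity
\[
\sfB Z_1=-\,\theta\,(1-\theta)\,Z_1\quad\mbox{for}\quad Z_1:=e^{\theta\,(v_\parallel-\psi)}\,.
\]
We need a second function $Z_2>0$ such that $\sfB Z_2\le0$ for $|v|$ large. If $\beta>1/2$, we take $Z_2=1$. If $\beta\le1/2$ and $d\ge2$, we take a profile with a parabolic wake, as for the Oseen equation:
\[
Z_2=r^{-s}\,e^{-s'\xi}\quad\mbox{with}\quad r=\wv\,,\quad\xi=r-v_\parallel>0\,,\quad\tfrac12-\beta<s<s'<\tfrac12\,.
\]
From
\[
|\nabla\xi|^2=\frac{2\,\xi}r-\frac1{r^2}\,,\quad e\cdot\nabla\xi=-\frac\xi r\,,\quad v\cdot\nabla\xi=\xi-\frac1r\,,\quad\Delta\xi=\frac{d-1}r+\frac1{r^3}\,,
\]
and since the zeroth order coefficient of $\sfL_\theta$ is negative for $r$ large, we get
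\[
\frac{\sfB Z_2}{Z_2}\le\frac{s-(d-1)\,s'-s'\,(1-2\,s')\,\xi}r+C\,(1+\xi)\,r^{\beta-2}\le0\quad\mbox{for $r$ large.}
\]
Let $Z_0=\big(Z_1^{-1}+(\Lambda\,Z_2)^{-1}\big)^{-1}$. This is a concave, increasing, $1$-homogeneous function of $(Z_1,Z_2)$. Hence $\sfB Z_0\le0$ wherever $\sfB Z_2\le0$, that is, outside of a ball which does not depend on $\Lambda$. As $\Lambda\to+\infty$, $Z_0\to Z_1$ in $\mathrm C^2_{\rm loc}$. We can thus fix $\Lambda$ and $c_1>0$ such that $\sfB Z_0\le-\,c_1\,\one_{|v|\le R}$ on $\R^d$.

Let $Z=\chi_M\,Z_0/c_1$. Since $Z_0\le\Lambda\,Z_2$ and $|\nabla_v\ln Z_0|\le\max_{i=1,2}|\nabla_v\ln Z_i|\lesssim1+q$, the first inequality of~\eqref{Z} holds with
\[
W=C\,M^{-1}\,(1+q)\,Z_2\,\one_{M\le|v|\le2M}\,.
\]
If $\beta>1/2$, then $W\lesssim(M^{1-2\beta}+M^{-\beta})\,q^2$. If $\beta\le1/2$, we use $\xi\ge|v_\perp|^2/(2r)$. The integrals of $W$ on lines orthogonal to $e$ are then $O(M^{-1/2-s})=o(M^{\beta-1})$, and Lemma~\ref{Lem:trace} applies.
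\end{proof}

\subsection{A corrector when $\alpha\ge1$, $\beta\le1/2$ and $d=1$}

In dimension one there is no transverse direction, and the above cut-off errors are not small. We use instead an explicit solution of the velocity equation with frozen force.

\begin{lemma}\label{Lem:strong1}
If $\alpha\ge1$, $\beta\le1/2$ and $d=1$, then some moderate weight $m\asymp w$ satisfies~\eqref{Ref}.
\end{lemma}

\begin{proof}
Let $b(x)=\big(1-\chi(x/X)\big)/\phi'(x)$. Given $\eps>0$, we choose $X\ge1$ so large that $|b|\le2$ and $|b'|\le\eps$. With $\mathcal E:=e^{\psi(v+sb)-\psi(v)-s}$, set
\[
n(x,v):=\int_0^\infty\mathcal E\dd s\,,\qquad j:=\partial_vn+\psi'\,n=\int_0^\infty\psi'(v+s\,b)\,\mathcal E\dd s\,.
\]
We have $|\psi(v+y)-\psi(v)|\le|y|^\beta/\beta$, $|\psi'(v+y)|\lesssim q(v)\,\lfloor y\rceil$ and $|\psi''(v+y)|\lesssim\wv^{\beta-2}\,\lfloor y\rceil^2$. Hence, with constants which do not depend on $\eps$,
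\[
n\asymp1\,,\quad|\partial_xn|\lesssim\eps\,q\,,\quad|j-\psi'\,n|+|\partial_vj|\lesssim\wv^{\beta-2}\,.
\]
Moreover $b\,j=\int_0^\infty(\partial_s\mathcal E+\mathcal E)\dd s=n-1$, so that $\partial_vn=b\,\partial_vj$ and
\[
e^{-E}\,\sfA(e^E\,n)=\partial_vj+\sfT n=(1-b\,\phi')\,\partial_vj+\psi'\,\partial_xn\,.
\]
Let $m=(e^E\,n)^\theta$. Since $1-b\,\phi'=\chi(x/X)$ and $\wv^{\beta-2}=o(q^2)$, we obtain
\[
\frac{\sfA m}m=\frac\theta n\,\big(\chi(x/X)\,\partial_vj+\psi'\,\partial_xn\big)-\theta\,(1-\theta)\,\frac{j^2}{n^2}\le C\,\eps\,q^2-c\,q^2\,\one_{|v|\ge R}+C\,\one_K\,,
\]
where only $K$ depends on $\eps$. For fixed $x$, we have $m\asymp e^{\theta\phi}$ on $\{|v|\le2R\}$. The Poincar\'e inequality on this interval gives
\[
\|\one_{|v|\le R}\,h\|_m^2\lesssim\|\partial_vh\|_m^2+\|\one_{|v|\ge R}\,q\,h\|_m^2\,.
\]
For $\eps$ small,~\eqref{Ref} now follows from~\eqref{D1}.
\end{proof}

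\section{$\rmL^2$ moment bounds in positions and velocities}\label{Sec:Mixed}

\subsection{Sufficient conditions}

We replace $w_{k,\ell}$ by an equivalent weight which is a function of $E$ on a large region. Elsewhere the transport term turns out to be small.

\begin{lemma}\label{Lem:sufficient}
In each of the cases {\rm(b)--(e)} of Theorem~\ref{Thm:moments}, some moderate weight $w=e^{2F}\asymp w_{k,\ell}$ satisfies~\eqref{V}. We can take $\eta=1/8$ in the cases {\rm(b)--(d)} and $\eta=0$ in the case {\rm(e)}.
\end{lemma}

\begin{proof}
All weights below satisfy $|\nabla_vF|\lesssim\wv^{-1}=o(q)$. In the cases (b)--(d), it is therefore enough to show that $\sfT F\le q^2/16+C\,\one_{|v|\le R}$. The parameter $\eps\in(0,1/2)$ will be small, and the constants in the bounds on $\sfT F$ do not depend on it.

\range{Case (b)} Let $w=\max\{\eps\,\phi^k,E^\ell\}$. Then $\sfT F=0$ unless $\eps\,\phi^k\ge\psi^\ell$. In that region $\wx\gtrsim\eps^{-1/(\alpha k)}\,\wv^{1-\beta}$ by (b), so that
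\[
|\sfT F|\lesssim q/\wx\lesssim\eps^{1/(\alpha k)}\,q^2\,.
\]

\range{Cases (c) and (d) with $\alpha\ge1$} Let $w=\max\{E^k,\eps\,\psi^\ell\}$. Then $\sfT F=0$ unless $\phi^k\le\eps\,\psi^\ell$, and
\begin{equation}\label{TF}
|\sfT F|\lesssim\wx^{\alpha-1}\,\wv^{-1}=\wx^{\alpha-1}\,\wv^{1-2\beta}\,q^2\,.
\end{equation}
If $\alpha=1$, then $\beta>1/2$ and this is $o(q^2)$. If $\alpha>1$, then (c) implies that $k>0$ and that $\wx^{\alpha-1}\lesssim\eps^{(\alpha-1)/(\alpha k)}\,\wv^{2\beta-1}$ in the region under consideration.

\range{Case (d) with $\alpha<1$} Let $w=\max\big\{E^k,\min\{\psi/\eps,E\}^\ell\big\}$. Then~\eqref{TF} still holds, and $\sfT F=0$ unless $\psi\le2\,\eps\,\phi$. In that region,
\[
\wx^{\alpha-1}\lesssim\eps^{1/\alpha-1}\,\wv^{\beta-\beta/\alpha}\le\eps^{1/\alpha-1}\,\wv^{2\beta-1}
\]
because $\beta\ge\alpha/(1+\alpha)$.

\range{Case (e)} With $r=\wv$, let $Y=r^{1/2}\exp(r^{-1/4})$ and $w=\max\{E^k,Y^\ell\}$. We have $(\ln Y)'=\frac1{2r}-\frac14\,r^{-5/4}>0$. Since $|\nabla\phi|\le1$ and $\ell\le1$,
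\[
|\nabla_vF|^2+\sfT F\le\frac1{4\,r}-\frac1{8\,r^{5/4}}+\frac C{r^2}\,,\quad\mbox{while}\quad Q=\frac1{4\,r}+O\big(r^{-3/2}\big)\,.
\]
This proves~\eqref{V} with $\eta=0$.
\end{proof}

\subsection{Necessary conditions}

\begin{lemma}\label{Lem:necessary}
If none of the conditions {\rm(a)--(e)} of Theorem~\ref{Thm:moments} holds, then $w_{k,\ell}$ is not admissible.
\end{lemma}

\begin{proof}
Assume that~\eqref{Adm} holds with $w=w_{k,\ell}$.

\step1{Scaling limits.} By~\eqref{Flat}, $g=\sqrt{f_\star}\,h$ solves $\partial_tg+\sfT g=\Delta_vg-Q\,g$, and this evolution is a contraction in $\rmL^2(\mathrm dx\dd v)$. We set $(t,x,v)=(\tau s,Xy,Vu)$, where $V\to+\infty$ and $X=V^\lambda$ for some $\lambda>0$. Locally uniformly in $\Omega=\{y\ne0,\,u\ne0\}$ and up to factors $1+o(1)$ in the coefficients, the equation becomes
\[
\partial_sg+\frac{\tau\,V^{\beta-1}}X\,|u|^{\beta-2}\,u\cdot\nabla_yg-\frac{\tau\,X^{\alpha-1}}V\,|y|^{\alpha-2}\,y\cdot\nabla_ug=\frac\tau{V^2}\,\Delta_ug-\frac{\tau\,V^{2\beta-2}}4\,|u|^{2\beta-2}\,g\,.
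\]
Suppose that the coefficients converge to those of $\partial_sG+\mathcal Y\cdot\nabla G=-\,a\,G$. The field $\mathcal Y$ is then divergence free. Suppose also that a suitable multiple of $w_{k,\ell}(Xy,Vu)$ converges locally uniformly in $\Omega$ to some $w_\infty$. We claim that, along any integral curve $z:[0,s_1]\to\Omega$ of $\mathcal Y$,
\begin{equation}\label{Orbit}
w_\infty\big(z(s_1)\big)\,\exp\Big(-2\int_0^{s_1}a\big(z(s)\big)\dd s\Big)\le\mathscr C\,w_\infty\big(z(0)\big)\,.
\end{equation}
Indeed, let $G$ solve the limit equation with a smooth datum supported near $z(0)$. It is smooth and compactly supported in $[0,s_1]\times\Omega$, so it solves the rescaled equation up to an error which is $o(1)$ in $\rmL^2$. By Duhamel's formula and the contraction property, the exact solution with the same datum converges to $G(s_1)$ in $\rmL^2$ at time $s_1$. Then~\eqref{Adm} and Fatou's lemma give $\iint w_\infty\,G(s_1)^2\le\mathscr C\iint w_\infty\,G(0)^2$. Shrinking the support of $G(0)$ proves~\eqref{Orbit}.

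\step2{The case $k>\ell$.} As (b) fails, we can choose $\lambda$ such that $\frac{\beta\ell}{\alpha k}<\lambda<\min\{1-\beta,\frac\beta\alpha\}$. With $\tau=X\,V^{1-\beta}$, the limit is given by $\mathcal Y=(|u|^{\beta-2}u,0)$, $a=0$ and $w_\infty=|y|^{\alpha k}$. If $e$ is a unit vector, the curve $z(s)=((1+s)\,e,e)$ contradicts~\eqref{Orbit} for $s_1$ large.

\step3{The case $k<\ell$.} Assume first that $(\alpha,\beta)\ne(1,\frac12)$. As (c) and (d) fail, there is $\lambda$ such that
\[
\lambda>\beta/\alpha\,,\quad\lambda\,\alpha\,k<\beta\,\ell\,,\quad\lambda\,(\alpha-1)>2\,\beta-1\,.
\]
If $\alpha>1$, take $\lambda$ close to $\frac{\beta\ell}{\alpha k}$, or large if $k=0$. If $\alpha\le1$, take $\lambda$ close to $\beta/\alpha$. With $\tau=V\,X^{1-\alpha}$, the limit is given by $\mathcal Y=(0,-|y|^{\alpha-2}y)$, $a=0$ and $w_\infty=|u|^{\beta\ell}$. The curve $z(s)=(-e,(1+s)\,e)$ contradicts~\eqref{Orbit}.

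If $(\alpha,\beta)=(1,\frac12)$, we impose only the first two conditions on $\lambda$. The limit is the same, except that $a=1/(4\,|u|)$. Along the same curve,~\eqref{Orbit} reads $(1+s_1)^{(\ell-1)/2}\le\mathscr C$ for all $s_1>0$. This forces $\ell\le1$, which is (e).
\end{proof}

\section{Decay estimates}\label{Sec:Decay}

\subsection{Upper bounds}

We say that a function $\omega>0$ is a \emph{dissipation rate} if there is a constant $C_\omega$ such that $\int_0^\infty\|h\|_\omega^2\dd t\le C_\omega\,\|h_0\|^2$ for all data with zero mean. By Lemma~\ref{Lem:integrated}, $\omega_0$ is a dissipation rate.

\begin{lemma}\label{Lem:upper}
Let $\omega$ be a dissipation rate and $w\gtrsim1$ an admissible weight. With $\Gamma(\eps):=\sup_{\{\omega<\eps\}}1/w$, we have
\[
\sR_w(t+\tau)\le\frac{C_\omega}{\eps\,\tau}\,\sR_w(t)+\mathscr C\,\Gamma(\eps)\quad\forall\,t\ge0\,,\ \tau>0\,,\ \eps>0\,.
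\]
\end{lemma}

\begin{proof}
We average $\|h\|^2\le\eps^{-1}\,\|h\|_\omega^2+\Gamma(\eps)\,\|h\|_w^2$ over $(t,t+\tau)$ and use the fact that $\|h\|$ is non-increasing.
\end{proof}

In dimension one, every Hamiltonian orbit crosses $\{v=0\}$, and for small $\beta$ the friction is strongest at moderate velocities. This produces better dissipation rates.

\begin{lemma}\label{Lem:d1}
Let $d=1$, $\beta\le\frac12$ and $\beta<\frac\alpha{1+\alpha}$. Set $\omega=E^{-\sigma_\ast}$ if $\beta<\frac12$, and $\omega=E^{-2}\ln E$ if $\beta=\frac12$. Then $\omega$ is a dissipation rate.
\end{lemma}

\begin{proof}
If $m$ is bounded and moderate, we deduce from~\eqref{D} that
\[
\int_0^t\!\int h^2\,\sfT m\dd\mu\dd s\lesssim\|h_0\|^2+\int_0^t\big(\|\partial_vh\|^2+\|h\,\partial_vm\|^2\big)\dd s\,.
\]
By Lemma~\ref{Lem:integrated}, it is enough to find such an $m$ with $|\partial_vm|^2\lesssim\omega_0$ and $\sfT m\ge c\,\omega-C\,\omega_0$.

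\range{Range $\alpha\ge1$} Here $\omega_0=q^2$. Let $m=x\,a(v)/E$ with $a(v)=\int_0^vq^2$. If $\beta<1/2$, then $a$ is bounded. If $\beta=1/2$, then $\alpha>1$ and $|a|\lesssim\ln E$. In both cases $m$ is bounded, and
\[
|\partial_vm|=\frac{|x\,q^2-m\,\psi'|}E\lesssim q\,,\qquad\sfT m=\frac{\psi'\,a-x\,\phi'\,q^2}E\ge\frac{\psi'\,a}E-\alpha\,q^2\,.
\]
We have $\psi'\,a\ge0$, and $\omega\lesssim\omega_0$ if $|v|\le1$. Let $|v|\ge1$. If $\beta<1/2$, then $\psi'\,a\asymp q\gtrsim E^{1-1/\beta}$. If $\beta=1/2$, then $\psi'\,a\asymp\psi^{-1}\ln\psi\gtrsim E^{-1}\ln E$.

\range{Range $\alpha<1$} Let $V_0=E^{1/\alpha-1}\ge1$. Since $p\gtrsim1/V_0$ and $q\ge1/\wv$, we have $\omega_0\gtrsim\max\{V_0,|v|\}^{-2}$. Take
\[
m=\frac x{E^{1/\alpha}}\,\frac v{\max\{V_0,|v|\}}\,.
\]
If $|v|<V_0$, then $m=x\,v\,E^{1-2/\alpha}$ and $|\sfT(x\,v)|\lesssim E$. Hence $|\sfT m|+|\partial_vm|^2\lesssim V_0^{-2}$, and also $\omega\le V_0^{-2}$ because $1/\beta>1/\alpha-1$. If $|v|>V_0$, then $|\partial_vm|\lesssim q/E\lesssim1/|v|$ and $\sfT m=|\psi'|\,E^{-1/\alpha}\gtrsim E^{-\sigma_\ast}$.
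\end{proof}

\subsection{Lower bounds}

We look for data which remain correlated with themselves for a long time. The first lemma uses the logarithmic computation of Donsker and Varadhan~\cite{DV}.

\begin{lemma}\label{Lem:DV}
Let $g\ge0$ with $\|g\|=1$. If $g\in\mathrm C_c^\infty(\R^d)$ depends only on $x$, let $I=\|\nabla_xg\|^2$. If $g\in\mathrm C_c^\infty(\R^{2d})$ and $\sfT g=0$, let $I=\|\nabla_vg\|^2$. In both cases, $\langle S(t)\,g,g\rangle\ge e^{-I\,t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $h=S(t)(g+\eps)$. The bounded function $U=\ln h$ solves $\partial_tU+\sfT U=\sfL U+|\nabla_vU|^2$, so that
\[
\frac{\mathrm d}{\mathrm dt}\int g^2\,U\dd\mu=\int\Big(U\,\sfT(g^2)-\nabla_v(g^2)\cdot\nabla_vU+g^2\,|\nabla_vU|^2\Big)\dd\mu\,.
\]
If $g=g(x)$, then $\int U\,\sfT(g^2)\dd\mu=\int\nabla_x(g^2)\cdot\nabla_vU\dd\mu$. In both cases, completing the square shows that the right-hand side is at least $-I$. By Jensen's inequality for the probability measure $g^2\dd\mu$,
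\[
\ln\langle h(t),g\rangle\ge\int g^2\,\ln\frac{h(t)}g\dd\mu\ge-\,I\,t\,.
\]
We conclude by letting $\eps\to0_+$.
\end{proof}

\begin{lemma}\label{Lem:lower}
For $\Lambda$ large and in each of the following cases, there is a function $g\ge0$, with $\|g\|=1$ and supported in $\{E\ge c\,\Lambda\}$, which has the stated properties.
\begin{enumerate}
\item[\rm(i)] If $\alpha<1$: $g=g(x)$ is supported in $\{\phi\le C\,\Lambda\}$ and $\langle S(t)\,g,g\rangle\ge\exp(-C\,t\,\Lambda^{-\sigma_\alpha})$.
\item[\rm(ii)] If $\beta<1$: $g$ is supported in $\{E\le C\,\Lambda\}$ and $\langle S(t)\,g,g\rangle\ge\exp(-C\,t\,I_\Lambda)$. Here $I_\Lambda=\Lambda^{-\sigma_\beta}$ if $d\ge2$ or $\beta>\frac12$. If $d=1$, $I_\Lambda=\Lambda^{-2}\ln\Lambda$ for $\beta=\frac12$ and $I_\Lambda=\Lambda^{-1/\beta}$ for $\beta<\frac12$.
\item[\rm(iii)] If $\beta<1$ and one of the conditions {\rm(a)--(e)} holds: $\|g\|^2_{w_{k,\ell}}\lesssim\Lambda^\ell$ and $\langle S(t)\,g,g\rangle\ge1-C\,t\,\Lambda^{-\sigma}$, where $\sigma=\min\{\sigma_\beta,\frac1\alpha+\frac1\beta-1\}$.
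\end{enumerate}
\end{lemma}

\begin{proof}
We define $g$ up to normalization. The function $\varphi\ge0$ is smooth, compactly supported and not identically zero.

\smallskip\noindent(i) Take $g=e^{\phi/2}\,\varphi(x/\Lambda^{1/\alpha})$ with $\varphi=0$ near the origin. Then $\|\nabla_xg\|^2\lesssim\Lambda^{-\sigma_\alpha}\,\|g\|^2$, and Lemma~\ref{Lem:DV} applies.

\smallskip\noindent(ii) Let $\varphi\in\mathrm C_c^\infty(0,+\infty)$ be equal to $1$ near the points $1$ and $1/\alpha+1/\beta$. If $d\ge2$, the angular momentum $J=x_1v_2-x_2v_1$ satisfies $\sfT J=0$. Take
\[
g=e^{E/2}\,\varphi(E/\Lambda)\,\varphi\big(J/\Lambda^{1/\alpha+1/\beta}\big)\,,
\]
where the last factor is omitted if $d=1$. Then $\sfT g=0$. Rescaling $x$ by $\Lambda^{1/\alpha}$ and $v$ by $\Lambda^{1/\beta}$ shows that $\|g\|^2$ and the volume of the support of $g$ are both of order $\Lambda^{d/\alpha+d/\beta}$. If $d\ge2$, then $|x|\,|v|\ge J$ forces $|v|\asymp\Lambda^{1/\beta}$ on the support. In all dimensions we thus have $|\nabla_vg|\lesssim q\,e^{E/2}$. Hence $\|\nabla_vg\|^2/\|g\|^2$ is $O(\Lambda^{-\sigma_\beta})$ if $d\ge2$. If $d=1$, it is at most
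\[
C\,\Lambda^{-1/\beta}\int_0^{C\Lambda^{1/\beta}}q^2\dd v\lesssim I_\Lambda\,.
\]
We apply Lemma~\ref{Lem:DV} again.

\smallskip\noindent(iii) Let $V=\Lambda^{1/\beta}$, $X=V^{\min\{1-\beta,\beta/\alpha\}}$ and $g=e^{E/2}\,\varphi(x/X,v/V)$, with $\varphi$ supported in $\{x\ne0,\,v\ne0\}$. By~\eqref{Flat},
\[
\frac{\|(\sfL-\sfT)\,g\|}{\|g\|}\lesssim V^{2\beta-2}+\frac{V^{\beta-1}}X+\frac{X^{\alpha-1}}V\lesssim\frac{V^{\beta-1}}X=\Lambda^{-\sigma}\,,
\]
and we use $\|S(t)\,g-g\|\le t\,\|(\sfL-\sfT)\,g\|$. Finally $X^{\alpha k}\le\Lambda^\ell$. This follows from $X^\alpha\le\Lambda$ if $k\le\ell$, and from (b) if $k>\ell$.
\end{proof}

\section{Conclusion: proof of the main results}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:energy}]
The case $\theta=0$ is the contraction property. Let $\theta\in(0,1)$. If $\alpha<1$, the weight $e^{\theta E}$ is admissible by Lemma~\ref{Lem:weak} and Proposition~\ref{Prop:transfer}~(ii). If $\alpha\ge1$, we use Lemma~\ref{Lem:strong} or Lemma~\ref{Lem:strong1}, and Proposition~\ref{Prop:transfer}~(i).

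Let $\theta\ge1$, and take $h_0\in\mathrm C_c^\infty$ with mean $1$. By Lemma~\ref{Lem:integrated}, $h(t_n)\to1$ a.e.\ along some sequence $t_n\to+\infty$. Since $\int e^{\theta E}\dd\mu=+\infty$, Fatou's lemma shows that~\eqref{Adm} fails. The adjoint of $S(t)$ is its conjugate by $v\mapsto-v$, so that $e^{-\theta E}$ is admissible if and only if $e^{\theta E}$ is. This settles the negative values of $\theta$.

Other functions of $E$ are reached by interpolation, an idea taken from~\cite[Section~2.3]{BDZ}. Here it is elementary. Let $\one_j$ be the indicator function of $\{j\le E-\min E<j+1\}$, and let $\theta<\theta'<1$. Since both weights $e^{\pm\theta'E}$ are admissible,
\[
\|\one_j\,S(t)\,\one_ih_0\|\lesssim e^{-\theta'|i-j|/2}\,\|\one_ih_0\|\,,\quad\mbox{hence}\quad\|\one_j\,S(t)\,\one_ih_0\|_{\Phi(E)}\lesssim e^{-(\theta'-\theta)|i-j|/2}\,\|\one_ih_0\|_{\Phi(E)}\,.
\]
We conclude with Young's inequality for the convolution of sequences.
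\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:moments}]
The conditions are necessary by Lemma~\ref{Lem:necessary}. Case (a) is contained in Theorem~\ref{Thm:energy}. In the other cases, let $w$ be given by Lemma~\ref{Lem:sufficient}. On strips we have $w\asymp E^k$. If $\alpha\ge1$, we apply Proposition~\ref{Prop:transfer}~(i) with the weight $m_0\,E^k$ of Lemma~\ref{Lem:cross}. If $\alpha<1$, we apply Proposition~\ref{Prop:transfer}~(ii) with $m=E^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:rates}]
We prove the upper and the lower bounds on $\sR_w$ in turn.

\step1{Upper bounds.} In the cases (i) and (ii), let $r(t)$ be the claimed rate. We use $\omega=\omega_0$ in (i) and the function $\omega$ of Lemma~\ref{Lem:d1} in (ii). In both cases $\Gamma(\eps)\lesssim r(1/\eps)$ for $\eps$ small, and $r(2t)\ge c_1\,r(t)$ for $t$ large. Lemma~\ref{Lem:upper} with $\tau=t$ and $\eps=2\,C_\omega/(c_1\,t)$ gives
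\[
\frac{\sR_w(2t)}{r(2t)}\le\frac12\,\frac{\sR_w(t)}{r(t)}+C
\]
for $t$ large. Hence $\sR_w\lesssim r$.

In the case (iii), let $\sigma=\sigma_\gamma$, so that $\omega_0\ge c_2\,E^{-\sigma}$. With $\eps=c_2\,\Lambda^{-\sigma}$ and $\tau=2\,C_\omega/\eps$, Lemma~\ref{Lem:upper} gives $\sR_w(s+\tau)\le\frac12\,\sR_w(s)+\mathscr C\,e^{-\theta\Lambda}$ for all $s\ge0$. By iteration, $\sR_w(t)\lesssim2^{-t/\tau}+e^{-\theta\Lambda}$. We take $\Lambda=t^{1/(1+\sigma)}=t^{\gamma/(2-\gamma)}$.

\step2{Lower bounds.} Let $g$ be given by Lemma~\ref{Lem:lower}, and let $\bar g=\int g\dd\mu$. Then $\bar g^2\le\mu(E\ge c\,\Lambda)\le e^{-c'\Lambda}$ and $\|g-\bar g\|_w\lesssim\|g\|_w$. Testing $S(t)(g-\bar g)$ against $g$, we find that
\begin{equation}\label{Lower}
\sR_w(t)\gtrsim\|g\|_w^{-2}\,\big(\langle S(t)\,g,g\rangle-e^{-c'\Lambda}\big)_+^2\,.
\end{equation}
Let $w=w_{k,\ell}$. We apply~\eqref{Lower} as follows.
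\begin{itemize}
\item If $\alpha<1$, Lemma~\ref{Lem:lower}~(i) with $\Lambda=t^{1/\sigma_\alpha}$ gives $\sR_w(t)\gtrsim t^{-k/\sigma_\alpha}$.
\item If $\frac\alpha{1+\alpha}\le\beta<1$, then $\sigma=\sigma_\beta$ in Lemma~\ref{Lem:lower}~(iii). With $\Lambda^\sigma=2\,C\,t$, we get $\sR_w(t)\gtrsim t^{-\ell/\sigma_\beta}$.
\item If $\beta<\frac\alpha{1+\alpha}$, then $k=\ell$, and Lemma~\ref{Lem:lower}~(ii) gives $\sR_w(t)\gtrsim\Lambda^{-k}$ when $t\,I_\Lambda=1$. This is $t^{-k/\sigma_\beta}$ if $d\ge2$ or $\beta>1/2$. It is the rate of (ii) if $d=1$, $\beta\le1/2$ and $\alpha\ge1$.
\item If $\alpha<1$ and $\beta<\frac\alpha{1+\alpha}$, then $\sigma=\sigma_\ast$ in Lemma~\ref{Lem:lower}~(iii), which gives $\sR_w(t)\gtrsim t^{-k/\sigma_\ast}$.
\end{itemize}
This covers all the cases of (i) and (ii).

Finally let $w=e^{\theta E}$ and $d\ge2$. We use Lemma~\ref{Lem:lower}~(i) if $\gamma=\alpha$ and Lemma~\ref{Lem:lower}~(ii) otherwise. Then $\|g\|_w^2\le e^{C\Lambda}$ and $\langle S(t)\,g,g\rangle\ge\exp(-C\,t\,\Lambda^{-\sigma_\gamma})$. If $\Lambda$ is a large enough multiple of $t^{\gamma/(2-\gamma)}$, this lower bound exceeds $2\,e^{-c'\Lambda}$. Then~\eqref{Lower} gives $\sR_w(t)\ge\exp\big(-C\,t^{\gamma/(2-\gamma)}\big)$.
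\end{proof}

\end{document}
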